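# The weighted Ambrosio–Tortorelli scheme for measurable, degenerate and unbounded weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca and Liu identified the Γ-limit of the weighted Ambrosio–Tortorelli functionals for SBV weights that are bounded above and away from zero and have an essentially closed jump set of finite measure. We prove Γ-convergence of the whole family for a class of measurable weights that contains all weights between two positive constants and all nonnegative BV weights. The surface density is given by a minimal-cut formula that does not involve the phase field. It equals $\omega^-$ for every nonnegative BV weight, but it is anisotropic in general. We also construct a planar weight with $1\le\omega\le4/|x|$ for which the Γ-limit does not exist.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. Let $\omega\ge0$ be integrable on $\Omega$ and zero outside. Write $\mu=\omega\,dx$ and $\mathcal H=\mathcal H^{N-1}$, and set
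$$
E_\varepsilon(u,v)=\int_\Omega v^2|\nabla u|^2\,d\mu+M_\varepsilon(v),\qquad 
M_\varepsilon(v)=\int_\Omega\Big(\varepsilon|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon}\Big)d\mu
$$
for $u\in W^{1,1}(\Omega)\cap L^1(\mu)$ and $v\in W^{1,1}(\Omega;[0,1])$. Set $E_\varepsilon=+\infty$ on the rest of $L^1(\mu)\times L^1(\mu)$.

### Previous results

* For $\omega\equiv1$, Ambrosio and Tortorelli [3] proved Γ-convergence to the Mumford–Shah functional. Baldi and Franchi [5] treated continuous strong $A_\infty$ weights.
* Fonseca and Liu [10] assume that $\omega\in SBV\cap L^\infty$, $\operatorname{ess\,inf}\omega>0$, $\mathcal H(S_\omega)<\infty$ and $\mathcal H(\overline{S_\omega}\setminus S_\omega)=0$. They obtain the limit
$$
\int_\Omega|\nabla u|^2\,d\mu+\int_{J_u}\omega^-\,d\mathcal H,\tag{1.1}
$$
where $\omega^-$ is the lower approximate limit of $\omega$.
* Fonseca, Liu and Lu [11] extended this theory to nonnegative weights and higher-order schemes, still with $\omega\in SBV$. We consider only the first-order scheme.
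* For measurable weights between two positive constants, the general theorem of Bach, Marziani and Zeppieri [4] gives Γ-convergence *along subsequences*. Its surface density is a limit of phase-field minimum problems along the chosen subsequence.

### Hypotheses

We assume no regularity of $\omega$ itself.

**(H1)** $\omega\le b$ a.e. for some $b\in BV(\Omega)$.

**(H2)** There are sets $G_j\subset\Omega$ of finite perimeter and numbers $c_j>0$, $t_j\ge0$ such that
$$
\omega\ge c_j\ \text{ a.e. on }G_j,\qquad \omega\le t_j\ \text{ a.e. on }\Omega\setminus G_j,\qquad t_j\,(1+P(G_j;\Omega))\to0 .
$$

Condition (H2) holds if $\operatorname{ess\,inf}\omega>0$, with $G_j=\Omega$ and $t_j=0$. It also holds if $\Lambda^{-1}f\le\min\{\omega,1\}\le\Lambda f$ for some $f\in BV(\Omega)$ and $\Lambda>0$. Indeed, the coarea formula gives $s_j\downarrow0$ with $s_jP(\{f>s_j\};\Omega)\to0$, and we take $G_j=\{f>s_j\}$. Thus both hypotheses hold for:

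* every measurable weight between a positive constant and a BV function;
* every nonnegative BV weight, and every measurable weight comparable to one.

### The limit functional

Let $\Omega_+=\{x\in\Omega:\omega^-(x)>0\}$, and let $G^1$ denote the set of points of $\Omega$ where $G$ has density one. Passing to a subsequence with $t_{j+1}<c_j$, we have $G_j^1\uparrow\Omega_+$ and $\mu(\Omega\setminus G_j)\to0$.

Let $T_n$ be truncation at $\pm n$. Let $GSBV_\omega$ consist of those $u\in L^1(\mu)$ such that $(T_nu)1_G\in SBV(\Omega)$ for every $n$ and every set $G$ of finite perimeter with $\operatorname{ess\,inf}_G\omega>0$. For such $u$, the approximate gradient is defined $\mu$-a.e. The jump set $J_u:=\Omega_+\cap\bigcup_nJ_{T_nu}$ is countably rectifiable, has a normal $\nu_u$, and depends only on the $\mu$-class of $u$. For weights between two positive constants, this is the space used in [10].

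Given $x$ and a unit vector $\nu$, use orthonormal coordinates $(y',y_N)$ centred at $x$ with last axis $\nu$. Put $C(r,\rho)=\{|y'|<r,\ |y_N|<\rho\}$. Let $\alpha$ be the volume of the unit ball of $\mathbb R^{N-1}$, with $\alpha=1$ if $N=1$. Define
$$
m(x,\nu,r,\delta)=\inf_z\frac1{\alpha r^{N-1}}\int_{C(r,\delta r)}|\nabla z|\,d\mu ,
$$
where $z:\mathbb R^N\to[0,1]$ is Lipschitz, $z=0$ for $y_N\le-\delta r$, and $z=1$ for $y_N\ge\delta r$. This quantity increases as $\delta\downarrow0$. Set
$$
\varphi_\omega(x,\nu)=\lim_{\delta\downarrow0}\ \liminf_{r\downarrow0}\ m(x,\nu,r,\delta).
$$
Rigid motions act continuously on $L^1$, so $m$ is upper semicontinuous in $(x,\nu)$. Hence $\varphi_\omega$ is Borel. It is also even in $\nu$. Finally, for $u\in GSBV_\omega$ let
$$
E(u)=\int_\Omega|\nabla u|^2\,d\mu+\int_{J_u}\varphi_\omega(x,\nu_u)\,d\mathcal H .
$$

### New results

**Theorem 1.** *Assume (H1) and (H2). As $\varepsilon\to0$, the whole family $E_\varepsilon$ Γ-converges in $L^1(\mu)\times L^1(\mu)$. The limit equals $E(u)$ if $u\in GSBV_\omega$ and $v=1$ $\mu$-a.e., and equals $+\infty$ otherwise. Recovery families can be chosen Lipschitz.*

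In particular, the limit is unchanged if $E_\varepsilon$ is restricted to any class containing the Lipschitz pairs, such as the class $W^{1,2}_\omega\times W^{1,2}$ of [10].

**Theorem 2.** *The limit $E$ is given by (1.1) in each of the following cases.*

1. *$\omega\in BV(\Omega)$ and $\omega\ge0$, with no further assumption.*
2. *(H1) and (H2) hold, and $\omega\in W^{s,p}(\Omega)$ with $0<s<1$, $p<\infty$ and $sp>1$.*

**Theorem 3.**

1. *On the unit disc of $\mathbb R^2$ there is a weight with $1\le\omega\le4/|x|$, belonging to $W^{s,1}$ for every $s<1$, for which $E_\varepsilon$ has no Γ-limit as $\varepsilon\to0$.*
2. *Let $N\ge2$, $0<s<1$, $p\ge1$ and $sp\le1$. On the unit cube there is $\omega\in W^{s,p}$ with $1\le\omega\le2$ for which the surface term of $E$ is not of the form $\int_{J_u}g(x)\,d\mathcal H$ for any Borel $g\ge0$.*

Theorem 2(1) contains the main theorem of [10]. It allows Cantor parts, dense jump sets of infinite measure, unbounded weights and arbitrary zero sets. For a fixed weight, Theorem 1 removes both the subsequence and the two-sided bounds needed in [4].

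Theorem 3(1) shows that BV cannot be replaced by $\bigcap_{s<1}W^{s,1}$ in (H1). Its growth exponent is critical, since Theorem 1 covers every planar weight with $1\le\omega\le C|x|^{-\gamma}$, $\gamma<1$. Theorem 3(2) shows that the threshold $sp>1$ in Theorem 2 is exact.

Anisotropy caused by discontinuous coefficients is known from the relaxation of weighted total variations, studied by Bouchitté and Dal Maso [6] and by Amar and Bellettini [1]. That theory motivates the definition of $\varphi_\omega$, although we do not use its results.

### Standard facts

We use the basic theory of BV and SBV functions from [2]. We write $SBV^2$ for the SBV functions $w$ with $\nabla w\in L^2(dx)$ and with full jump set of finite $\mathcal H$-measure. For these functions, $J_w$ denotes the full jump set. We recall three results.

**(F1) Blow-ups** [2, Ch. 3]. If $f\in BV(\Omega)$, then $f(x+r\,\cdot)$ converges in $L^1_{loc}$ as $r\to0$, for $\mathcal H$-a.e. $x$. At $\mathcal H$-a.e. point of a countably rectifiable set, the limit is constant on each side of the tangent plane, and the smaller constant is $f^-(x)$.

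**(F2) Ambrosio's theorem** [2, Thms. 4.7, 4.8]. If $w_k\in SBV(\Omega)$ and $\|w_k\|_\infty+\|\nabla w_k\|_{L^2}+\mathcal H(J_{w_k})$ is bounded, then a subsequence converges in $L^1$ to some $w\in SBV^2$, with $\nabla w_k\rightharpoonup\nabla w$ in $L^2$.

**(F3) The unweighted upper bound** [3, 7]. Let $\omega\equiv1$ on a ball $B$ and $W\in SBV^2(B)\cap L^\infty$. There are $W_\varepsilon,v_\varepsilon\in W^{1,2}(B)$ with $0\le v_\varepsilon\le1$, $W_\varepsilon\to W$ in $L^1$, and $\limsup E_\varepsilon(W_\varepsilon,v_\varepsilon)\le\int_B|\nabla W|^2dx+\mathcal H(J_W)$.

We put $\Phi(v)=v-v^2/2$ and often use the Modica–Mortola inequality
$$
\varepsilon|\nabla v|^2+\frac{(1-v)^2}{4\varepsilon}\ \ge\ (1-v)|\nabla v|=|\nabla\Phi(v)|.\tag{1.2}
$$
Mean values with respect to Lebesgue measure are denoted by $\operatorname{avg}$.

## 2. The surface density

Let $C=C(r,\delta r)$ and $C^\pm=C\cap\{\pm y_N>0\}$. Then
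$$
\operatorname*{avg}_{|y'|<r}\ \operatorname*{ess\,inf}_{|y_N|<\delta r}\omega(y',y_N)\ \le\ m(x,\nu,r,\delta)\ \le\ \operatorname*{avg}_{C^\pm}\omega .\tag{2.1}
$$
The first inequality holds because an admissible $z$ has variation at least $1$ on each vertical segment. For the second, take $z$ affine in $y_N$ on one half of $C$ and constant on the other half.

**Lemma 4.** *Let $\Sigma\subset\Omega$ be countably rectifiable with normal $\nu$. The following hold for $\mathcal H$-a.e. $x\in\Sigma$.*

(a) *If $f\in BV(\Omega)$ and $0\le f\le\omega$, then $\varphi_\omega(x,\nu(x))\ge f^-(x)$.*

(b) *In both cases of Theorem 2, $\varphi_\omega(x,\nu(x))=\omega^-(x)$.*

(c) *If (H1), (H2) hold and $\Sigma=\Omega\cap\partial^*G_j$, then $\varphi_\omega(x,\nu(x))\le t_j$.*

*Proof.* (a) Fix a rational $\beta>0$. The BV function $g=\max\{\beta-f,0\}$ has approximate limit $0$ on $\Sigma_\beta=\Sigma\cap\{f^->\beta\}$. This set is $\sigma$-finite for $\mathcal H$ and misses $J_g$, so $|Dg|(\Sigma_\beta)=0$. By the density theorem [2, Thm. 2.56], $|Dg|(B_r(x))=o(r^{N-1})$ for $\mathcal H$-a.e. $x\in\Sigma_\beta$.

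On a segment, the essential supremum of $g$ is at most its mean plus its variation. Since $\omega\ge\beta-g$, slicing and (2.1) give
$$
m(x,\nu,r,\delta)\ge\beta-\operatorname*{avg}_Cg-\frac{|Dg|(C)}{\alpha r^{N-1}}\longrightarrow\beta\qquad(r\to0).
$$
Taking all rational $\beta$ proves (a).

(b) If $\omega\in BV$, combine (a) with (F1) and the upper bound in (2.1).

If $\omega\in W^{s,p}$, the function $F(x)=\int_\Omega|\omega(x)-\omega(y)|^p|x-y|^{-N-sp}dy$ is integrable. Hence $\int_{B_r(x)}F=o(r^{N-1})$ for $\mathcal H$-a.e. $x$. At such a point,
$$[\omega(x+r\,\cdot)]^p_{W^{s,p}(B_2)}=o(r^{sp-1}).$$
By the fractional Poincaré inequality and summation over dyadic radii, $\omega(x+r\,\cdot)$ converges in $W^{s,p}(B_2)$ to a constant, which must be $\omega^-(x)$. Slicing and the one-dimensional embedding $W^{s,p}\subset L^\infty$ give convergence in $L^p(\{|y'|<1\};L^\infty(-1,1))$. So both bounds in (2.1) tend to $\omega^-(x)$.

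(c) Choose the half-cylinder on which $G_j$ has density zero. There $\operatorname{avg}\omega\le t_j+\operatorname{avg}(b1_{G_j})$, and the last term tends to zero by (F1). ∎

Theorem 2 follows from Theorem 1 and Lemma 4(b). In Sections 3–5 we assume (H1), (H2) and prove Theorem 1.

## 3. Removing the region where the weight is large

Write $f^{(h)}(x)=\operatorname{avg}_{B_h(x)}f$. The next proof adapts the capacitary estimate for maximal functions in [8, §4.8].

**Lemma 5.** *For each $\lambda>0$ there are an open set $O_\lambda$ and a Borel set $K_\lambda\subset\mathbb R^N\setminus O_\lambda$ of finite perimeter such that $\omega^{(h)}\le\lambda$ outside $O_\lambda$ for all $h>0$, and*
$$
|\mathbb R^N\setminus K_\lambda|+\lambda P(K_\lambda)\to0\qquad(\lambda\to\infty).
$$
*In particular, $\omega\le\lambda$ a.e. on $K_\lambda$, and $\partial^*K_\lambda\cap O_\lambda=\emptyset$.*

*Proof.* Extend $b$ by zero, so that $b\in BV(\mathbb R^N)$. Let $f=\max\{b-\lambda/2,0\}$ and
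$$O_\lambda=\{x:f^{(h)}(x)>\lambda/2\text{ for some }h>0\}.$$
This set is open and bounded, and $\omega^{(h)}\le\lambda$ outside it.

By Besicovitch's theorem, $O_\lambda$ is covered by countably many balls $B_i$ of bounded overlap on which the mean $f_i$ of $f$ exceeds $\lambda/2$. Put
$$g=f+\sum_i|f-f_i|1_{B_i}.$$
Then $g>\lambda/2$ on $O_\lambda$ and $\|g\|_1\le C\|b\|_1$. By the trace and Poincaré inequalities, the total variation of $|f-f_i|1_{B_i}$ in $\mathbb R^N$ is at most $C|Df|(B_i)$. Hence $|Dg|(\mathbb R^N)\le C|Df|(\mathbb R^N)$, with $C=C(N)$.

By the coarea formula there is $s\in(\lambda/4,\lambda/2)$ such that $K_\lambda=\{g\le s\}$ satisfies
$$
\lambda P(K_\lambda)\le C|Df|(\mathbb R^N)=C\int_{\lambda/2}^\infty P(\{b>t\})\,dt\to0 .
$$
Finally, $|\mathbb R^N\setminus K_\lambda|\le C\|b\|_1/\lambda$. ∎

**Lemma 6.** *Let $C=C(r,\delta r)\Subset\Omega$ and $H=1_{\{y_N>0\}}$. For every $z\in W^{1,1}(\Omega;[0,1])$,*
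$$
\alpha r^{N-1}m(x,\nu,r,\delta)\le\int_C|\nabla z|\,d\mu+\frac2{\delta r}\int_C|z-H|\,d\mu .
$$

*Proof.* If $z$ is Lipschitz on $\mathbb R^N$, use the competitor $\chi z+(1-\chi)H$. Here $\chi=\chi(y_N)$ is $1$ for $|y_N|\le\delta r/2$, is $0$ for $|y_N|\ge\delta r$, and is affine in between.

In general, let $\zeta=z1_{K_\lambda}$, extended by zero. Then $\zeta^{(h)}$ is Lipschitz with values in $[0,1]$. In $\Omega$ we have $|D\zeta|\le1_{K_\lambda}|\nabla z|\,dx+\mathcal H\llcorner\partial^*K_\lambda$. Fubini's theorem, Lemma 5 and dominated convergence give
$$
\limsup_{h\to0}\int_C|\nabla\zeta^{(h)}|\,d\mu
\le\limsup_{h\to0}\int_{C+B_h}\omega^{(h)}\,d|D\zeta|
\le\int_C|\nabla z|\,d\mu+\lambda P(K_\lambda).
$$
Apply the Lipschitz case to $\zeta^{(h)}$, let $h\to0$, and then let $\lambda\to\infty$. ∎

## 4. The lower bound

Let $(u_\varepsilon,v_\varepsilon)\to(u,v)$ along a sequence $\varepsilon\to0$ on which the energies converge to a finite limit. Then $v=1$ $\mu$-a.e. Truncating $u_\varepsilon$ decreases the energy. By the definition of $GSBV_\omega$ and monotone convergence, we may therefore assume that the $u_\varepsilon$ are uniformly bounded.

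**Step 1: the domain and the bulk term.** We use a standard coarea argument. Let $G$ have finite perimeter, with $\omega\ge c>0$ on $G$. By (1.2),
$$
\int_{1/4}^{1/2}\mathcal H(\partial^*\{v_\varepsilon>s\}\cap G^1)\,ds\le\frac2cM_\varepsilon(v_\varepsilon).
$$
Choose $s_\varepsilon\in(1/4,1/2)$ such that $\{v_\varepsilon>s_\varepsilon\}$ has finite perimeter and the integrand is at most $8M_\varepsilon(v_\varepsilon)/c$. Put $A_\varepsilon=G\cap\{v_\varepsilon>s_\varepsilon\}$, so that $|G\setminus A_\varepsilon|\to0$.

The functions $u_\varepsilon1_{A_\varepsilon}$ belong to $SBV(\Omega)$, and their gradients are bounded in $L^2(dx)$. Up to null sets, their jump sets lie in $\partial^*G\cup(\partial^*\{v_\varepsilon>s_\varepsilon\}\cap G^1)$. By (F2), $u1_G\in SBV^2(\Omega)$. Since $v_\varepsilon\to1$ boundedly in measure on $G$, we also get
$$
1_{A_\varepsilon}v_\varepsilon\nabla u_\varepsilon\rightharpoonup1_G\nabla u\quad\text{in }L^2(dx).\tag{4.1}
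$$
Thus $u\in GSBV_\omega$. The functional $F\mapsto\int|F|^2d\mu$ is convex and lower semicontinuous on $L^2(dx)$. Taking $G=G_j$ and letting $j\to\infty$ gives
$$
\int_\Omega|\nabla u|^2d\mu\le\liminf_{\varepsilon\to0}\int_\Omega v_\varepsilon^2|\nabla u_\varepsilon|^2d\mu.\tag{4.2}
$$

**Step 2: the surface term.** We use the blow-up method of Fonseca and Müller [12]. Along a subsequence, the measures
$$\Big(\varepsilon|\nabla v_\varepsilon|^2+\frac{(1-v_\varepsilon)^2}{4\varepsilon}\Big)\mu\qquad\text{and}\qquad v_\varepsilon^2|\nabla u_\varepsilon|^2\mu$$
converge weakly* in $\Omega$ to finite measures $\sigma$ and $\beta$. We claim that
$$
\sigma\ge\varphi_\omega(\cdot,\nu_u)\,\mathcal H\llcorner J_u.\tag{4.3}
$$

Fix $j$. By Step 1, $\Sigma=J_u\cap G_j^1$ is rectifiable and has finite measure. Let $f$ be the density of the absolutely continuous part of $\sigma$ with respect to $\mathcal H\llcorner\Sigma$. At $\mathcal H$-a.e. $x\in\Sigma$, the blow-ups of $b$ converge in $L^1_{loc}$, and
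$$
\frac{\sigma(\overline B_r(x))}{\alpha r^{N-1}}\to f(x),\qquad\beta(\overline B_r(x))=O(r^{N-1}).
$$
Fix such an $x$ and let $\nu=\nu_u(x)$. Choose a Lipschitz function $\theta:\mathbb R\to[-1,1]$, with Lipschitz constant $L$, that takes the values $\pm1$ at the traces of $u$ at $x$ from the sides $\pm y_N>0$. Define
$$
z_\varepsilon=\tfrac12+\Phi(v_\varepsilon)\,\theta(u_\varepsilon).
$$
Since $0\le\Phi(v)\le\min\{v,1/2\}$, we have $0\le z_\varepsilon\le1$ and
$$
|\nabla z_\varepsilon|\le(1-v_\varepsilon)|\nabla v_\varepsilon|+Lv_\varepsilon|\nabla u_\varepsilon| .
$$
Moreover $z_\varepsilon\to z_0=(1+\theta(u))/2$ in $L^1(\mu)$. Apply Lemma 6, (1.2) and the Cauchy–Schwarz inequality, and let $\varepsilon\to0$. With $C=C(r,\delta r)$ we obtain
$$
\alpha r^{N-1}m(x,\nu,r,\delta)\le\sigma(\overline C)+L\big(\beta(\overline C)\,\mu(C)\big)^{1/2}+\frac2{\delta r}\int_C|z_0-H|\,b\,dy .
$$

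The blow-ups of $z_0$ converge boundedly in measure to $H$, and those of $b$ converge in $L^1_{loc}$. So the last integral is $o(r^N)$, and $\mu(C)=O(r^N)$. The last two terms are therefore $o(r^{N-1})$, and
$$
\limsup_{r\to0}m(x,\nu,r,\delta)\le(1+\delta^2)^{(N-1)/2}f(x).
$$
Letting $\delta\to0$ gives $\varphi_\omega(x,\nu)\le f(x)$. Letting $j\to\infty$ proves (4.3). Together, (4.2) and (4.3) give the liminf inequality.

## 5. The upper bound

Since $\varphi_\omega$ is only Borel, we cannot approximate $J_u$ by polyhedra and pass to the limit in the surface integral. Instead we construct two kinds of approximation by averaging, and combine them through sums and products.

### 5.1. A subadditive surface cost

Let $X$ be the algebra of bounded $u\in SBV(\Omega)$ with $\nabla u\in L^2(\mu)$. A *pair* $(u',v')$ consists of two Lipschitz functions on $\Omega$ with $0\le v'\le1$. For $u\in X$ put
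$$
d(u',v';u)=\int_\Omega\big(|u'-u|^2+|v'\nabla u'-\nabla u|^2\big)\,d\mu,
$$
$$
S(u)=\inf\Big\{\limsup_{\varepsilon\to0}M_\varepsilon(v_\varepsilon):\ (u_\varepsilon,v_\varepsilon)\text{ pairs with }d(u_\varepsilon,v_\varepsilon;u)\to0\Big\}.
$$
Let $E''(u)$ be the Γ-limsup at $(u,1)$ of $E_\varepsilon$ restricted to pairs. Then
$$
E''(u)\le\int_\Omega|\nabla u|^2d\mu+S(u).\tag{5.1}
$$

**Lemma 7.** *Let $u,u_n\in X$.*

(a) *Suppose that for every $\eta>0$ there are pairs $(u_\varepsilon,v_\varepsilon)$, depending on a random parameter, such that*
$$\limsup_{\varepsilon\to0}\mathbb E\,M_\varepsilon(v_\varepsilon)\le c+\eta,\qquad\limsup_{\varepsilon\to0}\mathbb E\,d(u_\varepsilon,v_\varepsilon;u)\le\eta.$$
*Then $S(u)\le c$.*

(b) *If $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^2(\mu)$, then $S(u)\le\liminf S(u_n)$.*

(c) *Both $S(u_1+u_2)$ and $S(u_1u_2)$ are at most $S(u_1)+S(u_2)$.*

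*Proof.* (a) For each $\varepsilon$, choose a value of the parameter at which $M_\varepsilon+\eta^{-1/2}d$ is at most its mean. For these choices,
$$\limsup M_\varepsilon\le c+\eta+\sqrt\eta,\qquad \limsup d\le\sqrt\eta\,(c+\eta+\sqrt\eta).$$
Conclude by a diagonal argument as $\eta\to0$.

(b) This follows from (a), with deterministic pairs.

(c) Take approximating pairs $(u_{i,\varepsilon},v_{i,\varepsilon})$ for $u_i$ with $M_\varepsilon(v_{i,\varepsilon})$ bounded. We may assume that the $u_{i,\varepsilon}$ are uniformly bounded. To arrange this, compose them with a bounded smooth $1$-Lipschitz function that is the identity near $[-\|u_i\|_\infty,\|u_i\|_\infty]$; this preserves $d\to0$.

Let $v_\varepsilon=\min\{v_{1,\varepsilon},v_{2,\varepsilon}\}$. Then $M_\varepsilon(v_\varepsilon)\le M_\varepsilon(v_{1,\varepsilon})+M_\varepsilon(v_{2,\varepsilon})$. The ratios $v_\varepsilon/v_{i,\varepsilon}$, with $0/0=1$, lie in $[v_\varepsilon,1]$ and so tend to $1$ in $\mu$-measure. Hence $v_\varepsilon\nabla u_{i,\varepsilon}\to\nabla u_i$ in $L^2(\mu)$ for $i=1,2$. The sum and product rules finish the proof. ∎

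### 5.2. A rough bound, by averaging over translations

**Lemma 8.** *If $w\in SBV^2(\Omega)\cap L^\infty$, then $w1_{K_\lambda}\in X$ and*
$$S(w1_{K_\lambda})\le\lambda\,\mathcal H(J_w)+\lambda P(K_\lambda).$$

*Proof.* By local reflections and a partition of unity, extend $w$ to a bounded $SBV^2$ function on a ball $B\Supset\Omega$ whose jump set meets $\partial\Omega$ in an $\mathcal H$-null set. Let $W=w1_{K_\lambda}\in SBV^2(B)$. Then $W|_\Omega\in X$, $J_W\cap O_\lambda=\emptyset$, and
$$\mathcal H(J_W\cap\overline\Omega)\le\mathcal H(J_w\cap\Omega)+P(K_\lambda).$$

Take $(W_\varepsilon,v_\varepsilon)$ from (F3). By truncation and smooth approximation, we may assume that these functions are Lipschitz and uniformly bounded. Apply Section 4 on $B$ with weight $1$, for which $\varphi_1=1$. By (4.2), (4.3) and (F3), the bulk and surface energies converge separately to their lower bounds. With (4.1), this gives
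$$
F_\varepsilon:=(W_\varepsilon,v_\varepsilon\nabla W_\varepsilon)\to F:=(W,\nabla W)\quad\text{strongly in }L^2(B).
$$
With (4.3), it shows that the densities $e_\varepsilon=\varepsilon|\nabla v_\varepsilon|^2+(1-v_\varepsilon)^2/(4\varepsilon)$ converge weakly* to $\mathcal H\llcorner J_W$.

For small $h$, take $y$ uniformly distributed in $B_h(0)$ and consider the pairs $(W_\varepsilon(\cdot+y),v_\varepsilon(\cdot+y))$ on $\Omega$. Since $\omega^{(h)}\in C_c(B)$,
$$
\mathbb E\,M_\varepsilon=\int_B\omega^{(h)}e_\varepsilon\,dx\ \longrightarrow\ \int_{J_W}\omega^{(h)}d\mathcal H\le\lambda\,\mathcal H\big(J_W\cap(\overline\Omega+\overline B_h)\big).
$$
As $h\to0$, the right side tends to $\lambda\mathcal H(J_W\cap\overline\Omega)$. Moreover,
$$
\mathbb E\,d\le2\|\omega^{(h)}\|_\infty\|F_\varepsilon-F\|^2_{L^2(B)}+2R_h(F),\qquad R_h(F):=\mathbb E\int_\Omega|F(x+y)-F(x)|^2d\mu(x).
$$

By Lemma 7(a), it remains to show that $R_h(F)\to0$ as $h\to0$. For bounded functions this follows from dominated convergence. If $F'\in L^2(B)$ vanishes outside $K_\lambda$, then $R_h(F')\le4\lambda\|F'\|_{L^2}^2$ by Lemma 5. Split $F=F1_{\{|F|\le n\}}+F1_{\{|F|>n\}}$ and let $n\to\infty$. ∎

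### 5.3. A sharp bound, by averaging over levels

Let $\eta>0$. By approximating $1-e^{-|s|/2}$, we find $0<\kappa<T$ and a smooth even function $q:\mathbb R\to[0,1]$ such that
$$
q=0\text{ on }[-\kappa,\kappa],\quad q=1\text{ outside }(-T,T),\quad\int_{\mathbb R}q'^2\le\frac{1+\eta}2,\quad\int_{\mathbb R}\frac{(1-q)^2}4\le\frac{1+\eta}2.\tag{5.2}
$$

**Lemma 9.** *Let $z$ be Lipschitz on $\mathbb R^N$, let $U\Subset\Omega$ be open, and let $\psi$ be Lipschitz with compact support in $U$. If $A>\int_U|\nabla z|\,d\mu$, there is $t_0\in(0,1)$ such that $a=\psi1_{\{z>t_0\}}$ belongs to $X$ and $S(a)\le A$.*

*Proof.* Take for $g$ a mollification of $|\nabla z|$ plus a small positive constant. Then $g$ is bounded, Lipschitz and bounded away from zero. By dominated convergence, we can choose $g$ and $\eta>0$ so that
$$
(1+\eta)\int_UQ\,d\mu<A,\qquad\text{where } Q=\frac12\Big(\frac{|\nabla z|^2}g+g\Big).
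$$
The function $I(t)=(1+\eta)\int_{U\cap\{z\le t\}}Q\,d\mu$ is nondecreasing, so $\int_0^1I'<A$. Choose $t_0\in(0,1)$ such that $I'(t_0)$ exists and is less than $A$, the set $\{z=t_0\}$ is Lebesgue null, and $\{z>t_0\}$ has locally finite perimeter. Then $a\in X$.

Let $q$ be as in (5.2). Let $p:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\kappa]$ and to $1$ on $[\kappa,\infty)$. Let $\chi\in C_c^\infty(U;[0,1])$ equal $1$ on $\operatorname{supp}\psi$. For $t$ uniformly distributed in $(t_0,t_0+\rho)$, define
$$
s(x)=\frac{z(x)-t}{\varepsilon g(x)},\qquad u_\varepsilon=\psi\,p(s),\qquad v_\varepsilon=1-\chi\,(1-q(s)).
$$
Since $qp'=0$, we have $v_\varepsilon\nabla u_\varepsilon=v_\varepsilon p(s)\nabla\psi$. Outside the set
$$Z_\varepsilon=U\cap\{t_0-\varepsilon T\|g\|_\infty\le z\le t_0+\rho+\varepsilon T\|g\|_\infty\}$$
we have $v_\varepsilon=1$ and $u_\varepsilon=a$. Therefore
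$$
\limsup_{\varepsilon\to0}\mathbb E\,d(u_\varepsilon,v_\varepsilon;a)\le C_\psi\,\mu(\{t_0\le z\le t_0+\rho\}),
$$
which tends to zero as $\rho\to0$.

Next, $\nabla s=\nabla z/(\varepsilon g)-s\nabla g/g$. So for $\varepsilon\le1$,
$$
\varepsilon|\nabla v_\varepsilon|^2+\frac{(1-v_\varepsilon)^2}{4\varepsilon}\le q'(s)^2\frac{|\nabla z|^2}{\varepsilon g^2}+\frac{(1-q(s))^2}{4\varepsilon}+C1_{\{|s|\le T\}},
$$
with $C$ independent of $\varepsilon$ and $t$. For fixed $x$, integrate the right side over $t\in\mathbb R$, using $|dt|=\varepsilon g(x)|ds|$. The result is at most $(1+\eta)Q(x)+C\varepsilon$. By Fubini's theorem,
$$
\limsup_{\varepsilon\to0}\mathbb E\,M_\varepsilon(v_\varepsilon)\le\lim_{\varepsilon\to0}\frac{1+\eta}\rho\int_{Z_\varepsilon}Q\,d\mu=\frac{I(t_0+\rho)-I(t_0)}\rho .
$$
This is less than $A$ for small $\rho$. Apply Lemma 7(a). ∎

### 5.4. Replacing the jump set by almost minimal cuts

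**Proposition 10.** *If $u\in X\cap SBV^2(\Omega)$, then $S(u)\le\int_{J_u}\varphi_\omega(x,\nu_u)\,d\mathcal H$.*

*Proof.* Write $J=J_u$ and $\varphi(x)=\varphi_\omega(x,\nu_u(x))$. We may assume $\int_J\varphi\,d\mathcal H<\infty$. Fix $\delta\in(0,1/5)$.

**Covering.** For $x\in J$ consider, with axis $\nu_u(x)$, the cylinders $D=\overline{C(r,r)}$ and $C=C(r,\delta r)$. Put $A=\alpha r^{N-1}$. For $\mathcal H$-a.e. $x\in J$ there are arbitrarily small $r$ such that $D\subset\Omega$ and
$$
m(x,\nu_u(x),r,\delta)<\varphi(x)+\delta,\tag{5.3}
$$
$$
\mathcal H(J\cap D)\ge A/2,\qquad\mathcal H(J\cap D\setminus C)\le\delta A,\qquad A\varphi(x)\le\int_{J\cap D}\varphi\,d\mathcal H+\delta A.\tag{5.4}
$$
Indeed, (5.3) holds for arbitrarily small $r$ by the definition of $\varphi_\omega$ and monotonicity in $\delta$. The inequalities (5.4) hold for all small $r$ whenever $J$ has an approximate tangent plane at $x$ and $x$ is a Lebesgue point of $\varphi$ for $\mathcal H\llcorner J$.

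Every disjoint family of these cylinders satisfies $\sum A_i\le2\mathcal H(J)$. Vitali's theorem for Hausdorff measures [9, Thm. 1.10] provides a disjoint subfamily that either covers $\mathcal H$-almost all of $J$ or has $\sum(\operatorname{diam}D_i)^{N-1}=\infty$. The second alternative is excluded. (If $N=1$, $J$ is finite and no covering theorem is needed.) We thus obtain finitely many disjoint cylinders $D_i$, with centres $x_i$ and radii $r_i$, such that $\mathcal H(J\setminus\bigcup D_i)<\delta$.

**The new cuts.** By (5.3), there are competitors $z_i$ for $m$ with
$$\int_{D_i}|\nabla z_i|\,d\mu=\int_{C_i}|\nabla z_i|\,d\mu<A_i(\varphi(x_i)+\delta).$$
The strict inequality persists on small, pairwise disjoint open neighbourhoods $U_i\Subset\Omega$ of the $D_i$. Apply Lemma 9 with cutoffs $\psi_i$ supported in $U_i$ and equal to $1$ on $D_i$. This gives functions $a_i$, and we put $a=\sum a_i$. By Lemma 7(c) and (5.4),
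$$
S(a)\le\sum_iA_i(\varphi(x_i)+\delta)\le\int_J\varphi\,d\mathcal H+4\delta\,\mathcal H(J).\tag{5.5}
$$
On $D_i$, the function $a$ takes only the values $0$ and $1$. It equals $1$ for $y_N\ge\delta r_i$ and $0$ for $y_N\le-\delta r_i$.

**Reflection.** As in [10], we move the jump by reflecting $u$. On $Z_i=C(r_i,3\delta r_i)$ define
$$
u_i^\uparrow(y)=u\big(y',\,\delta r_i+|y_N-\delta r_i|\big),\qquad u_i^\downarrow(y)=u\big(y',\,-\delta r_i-|y_N+\delta r_i|\big).
$$
These even reflections use only values of $u$ in $D_i\setminus C_i$, and they create no jump on the mirror planes. By (5.4), each has a jump set of measure at most $2\delta A_i$.

Let $\vartheta_i(t)$ equal $1$ for $t\le\delta r_i$, equal $0$ for $t\ge2\delta r_i$, and be affine in between. On $Z_i$ set
$$
w=(1-\vartheta_i(y_N))\,u+\vartheta_i(y_N)\,u_i^\downarrow,\qquad\zeta=\vartheta_i(|y_N|)\,(u_i^\uparrow-u_i^\downarrow).
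$$
Outside $\bigcup Z_i$ set $w=u$ and $\zeta=0$. The two definitions agree near the top and bottom of each $Z_i$.

Then $w,\zeta\in SBV^2\cap L^\infty$. Up to null sets, their jump sets lie in the union of $J\setminus\bigcup C_i$, the jump sets of the reflections, and the lateral boundaries of the $Z_i$. The lateral boundary of $Z_i$ has measure $6(N-1)\delta A_i$. Hence, with a dimensional constant $c_N$,
$$
\mathcal H(J_w)+\mathcal H(J_\zeta)\le c_N\,\delta\,(1+\mathcal H(J)).\tag{5.6}
$$

Put $u_\delta=w+\zeta a$. Outside $\bigcup C_i$ we have $u_\delta=u$ a.e. In $C_i$, it equals $u_i^\uparrow$ where $a=1$ and $u_i^\downarrow$ where $a=0$. Therefore
$$
\|u_\delta\|_\infty\le\|u\|_\infty,\qquad\int_{\bigcup C_i}|\nabla u_\delta|^2dx\le\int_{\bigcup Z_i}|\nabla u|^2dx,\qquad\Big|\bigcup Z_i\Big|\le3\delta|\Omega| .
$$
It follows that $u_\delta\to u$ and $\nabla u_\delta\to\nabla u$ in $L^2(dx)$ as $\delta\to0$.

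**Conclusion.** Fix $\lambda$ and write $K=K_\lambda$. Since $u_\delta1_K=w1_K+(\zeta1_K)\,a$, Lemmas 7(c) and 8, together with (5.5) and (5.6), give
$$
S(u_\delta1_K)\le\int_J\varphi\,d\mathcal H+2\lambda P(K)+(4+c_N\lambda)\,\delta\,(1+\mathcal H(J)).
$$
Since $\omega\le\lambda$ a.e. on $K$, Lemma 7(b) applies as $\delta\to0$ and yields
$$S(u1_{K_\lambda})\le\int_J\varphi\,d\mathcal H+2\lambda P(K_\lambda).$$
Finally let $\lambda\to\infty$, using Lemma 5, Lemma 7(b) and $u\in X$. ∎

### 5.5. End of the proof of Theorem 1

Let $u\in GSBV_\omega$ with $E(u)<\infty$. We must show that $E''(u)\le E(u)$. Since $E''$ is lower semicontinuous in $L^1(\mu)$ and $E(T_nu)\le E(u)$, we may assume that $u$ is bounded.

Let $u_j=u1_{G_j}\in X$. Up to a null set, its full jump set lies in $(J_u\cap G_j^1)\cup\partial^*G_j$, and the normals agree up to sign. Lemma 4(a) with $f=c_j1_{G_j}$ gives $\varphi_\omega(\cdot,\nu_u)\ge c_j$ $\mathcal H$-a.e. on $J_u\cap G_j^1$. So this set has finite measure. Also $\omega\ge c_j$ on $G_j$, so $u_j\in SBV^2(\Omega)$.

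By (5.1), Proposition 10 and Lemma 4(c),
$$
E''(u_j)\le E(u)+t_jP(G_j;\Omega).
$$
Since $u_j\to u$ in $L^1(\mu)$, (H2) gives $E''(u)\le E(u)$. With Section 4, this proves Theorem 1, and hence Theorem 2. ∎

## 6. Sharpness

### 6.1. Proof of Theorem 3(1)

The weight will make three sectors behave like three wires joined at the origin. Separating the wires has a positive cost, and this cost oscillates with $\varepsilon$.

Use polar coordinates $(r,\theta)$ on the unit disc. For $i=1,2,3$ let
$$S_i=\{|\theta-2\pi i/3|<1/2\}\ \subset\ V_i=\{|\theta-2\pi i/3|<\pi/3\}.$$
Let $u=i$ on $V_i$. Its jump set $Y$ consists of three radii.

Put $\rho_j=2^{-j^2}$ for $j\ge0$. On $(\rho_{j+1},\rho_j]$, let $a(r)=1$ if $j$ is even and $a(r)=4$ if $j$ is odd. Define
$$
\omega=a(r)/r\ \text{ on }S_1\cup S_2\cup S_3,\qquad\omega=1\ \text{ elsewhere}.
$$
Then $1\le\omega\le4/r$. The pieces $\omega_k=\omega1_{\{2^{-k-1}<r<2^{-k}\}}$ satisfy $\|\omega_k\|_1\le C2^{-k}$ and $|D\omega_k|(\mathbb R^2)\le C$. The interpolation inequality $[f]_{W^{s,1}}\le C_s\|f\|_1^{1-s}|Df|(\mathbb R^2)^s$, summed over $k$, shows that $\omega\in W^{s,1}$ for all $s<1$.

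Let $\varepsilon_j=\sqrt{\rho_j\rho_{j+1}}$ and $L_j=2^{j+1/2}$, so that $a$ is constant on $(\varepsilon_j/L_j,L_j\varepsilon_j)$. We show that, at $(u,1)$,
$$
\Gamma\text{-}\limsup_{j\text{ even}}E_{\varepsilon_j}\le3+\frac32<3+\frac{12}7\le\Gamma\text{-}\liminf_{j\text{ odd}}E_{\varepsilon_j}.\tag{6.1}
$$

**Even $j$.** Choose a positively $1$-homogeneous Lipschitz function $\ell$ that is positive off $Y$, equals $r$ on each $S_i$, and equals $\operatorname{dist}(\cdot,Y)$ in an angular neighbourhood of $Y$. With $q$ from (5.2) and $\varepsilon=\varepsilon_j$, set
$$
v_j=q(\ell/\varepsilon),\qquad u_j=u\,\min\{1,\ell/(\kappa\varepsilon)\}.
$$
These Lipschitz pairs converge to $(u,1)$, and $v_j\nabla u_j=0$.

Each $S_i$ contributes
$$\int_0^{1/\varepsilon}a(\varepsilon s)\Big(q'(s)^2+\frac{(1-q(s))^2}4\Big)ds\le\frac{1+\eta}2+o(1).$$
Outside the $S_i$, the energy density is $O(1/\varepsilon)$, so the part within $B_{R\varepsilon}$ is $O(R^2\varepsilon)$. For $R$ large and fixed, the remaining energy is carried by the region where $\ell=\operatorname{dist}(\cdot,Y)$, and is at most $3(1+\eta)$. Letting $\eta\to0$ proves the first inequality in (6.1).

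**Odd $j$.** Let $(u_j,v_j)\to(u,1)$ along a subsequence on which the energies have a finite limit. By truncation, assume $1\le u_j\le3$. On the three sectors between the $S_i$ we have $\omega=1$, so by Section 4 these contribute at least $3$ in the limit.

The energy in $\bigcup S_i$ is at least $\int_{-1/2}^{1/2}\sum_ie_{j,i}(\theta)\,d\theta$, where
$$
e_{j,i}(\theta)=\int_0^1\Big(v_j^2|\partial_ru_j|^2+\varepsilon_j|\partial_rv_j|^2+\frac{(1-v_j)^2}{4\varepsilon_j}\Big)a(r)\,dr
$$
is computed on the radius of angle $\theta+2\pi i/3$. Passing to a subsequence, for a.e. $\theta$ we have $u_j\to i$ in $L^1(0,1)$ on this radius. By Fatou's lemma, it suffices to prove that
$$
\liminf_j\sum_ie_{j,i}(\theta)\ge\frac{12}7\quad\text{for a.e. }\theta.\tag{6.2}
$$

The functions $v_j$ and $v_ju_j$ belong to $W^{1,2}(\Omega)$. For a.e. $\theta$, they also belong to $W^{1,2}(0,1)$ on each of the three radii, so they have limits at $r=0$ along these radii. Every $f\in W^{1,2}(\Omega)$ satisfies $\int_0^1r^{-1}\int|\partial_\theta f|^2d\theta\,dr<\infty$. Its oscillation therefore tends to zero on a sequence of circles shrinking to the origin, and the radii of these circles can be chosen outside any null set. Consequently, for a.e. $\theta$, the value $v_j(0)$ is the same on the three radii. If it is positive, the same is true of $u_j(0)$.

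Fix such a $\theta$. Pass to a subsequence that realises the liminf in (6.2), which we may assume finite, and along which $v_j(0)\to v_0$. Put $\tau=(1-v_0)^2$.

On each radius, the energy bound gives
$$
|v_j(\varepsilon_j/L_j)-v_j(0)|^2\le C/L_j,\qquad\min_{[\varepsilon_j/L_j,\,L_j\varepsilon_j]}(1-v_j)^2\le C/L_j .
$$
Since $a=4$ on this interval, (1.2) yields $\liminf_je_{j,i}\ge4(\Phi(1)-\Phi(v_0))=2\tau$. So the liminf in (6.2) is at least $6\tau$. This suffices if $v_0=0$.

If $v_0>0$, we may assume that $u_j(0)\to u_0$. At least two indices $i$ differ from $u_0$. On each corresponding radius, $\min_{[0,1/2]}v_j\to0$. Otherwise a subsequence of $u_j$ would be bounded in $W^{1,2}(0,1/2)$ and would converge uniformly to $i$, contradicting $u_j(0)\to u_0$. Also $\max_{[1/2,1]}v_j\to1$. Since $a\ge1$, (1.2) gives
$$\liminf_je_{j,i}\ge\Phi(v_0)+\Phi(1)=1-\tau/2$$
on these two radii. The liminf in (6.2) is therefore at least $\max\{6\tau,2-\tau\}\ge12/7$. This proves (6.1). ∎

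### 6.2. Proof of Theorem 3(2)

For $sp\le1$, points have zero $W^{s,p}(\mathbb R)$-capacity. So there are smooth functions $\xi_j:\mathbb R\to[0,1]$, equal to $1$ near the $j$-th rational, with $\sum_j\|\xi_j\|^p_{W^{s,p}}<1$. Put $f=2-\sup_j\xi_j$. Then $f\in W^{s,p}(0,1)$, $1\le f\le2$, $f=1$ on a dense open set, and $\int_0^1f>1$.

On $\Omega=(0,1)^N$ let $\omega(x)=f(x_N)$, which belongs to $W^{s,p}(\Omega)$. Placing the transition of $z$ in a layer where $f=1$ gives $\varphi_\omega(x,e_N)=1$. By (2.1), $\varphi_\omega(x,e_1)=f(x_N)$ whenever $x_N$ is a Lebesgue point of $f$. Hence, for every $t\in(0,1)$,
$$
E(1_{\{x_N>t\}})=1,\qquad E(1_{\{x_1>t\}})=\int_0^1f>1 .
$$
If the surface term were $\int_{J_u}g\,d\mathcal H$, integration in $t$ would show that both numbers equal $\int_\Omega g\,dx$. This is a contradiction. ∎

**Remark.** Hypothesis (H2) cannot simply be omitted either. Let $\omega=1_F$, where $F\subset\Omega$ is compact, totally disconnected and of positive measure. Lipschitz functions that are locally constant near $F$ are dense in $L^1(\mu)$. So the Γ-limit vanishes at every $(u,1)$, and even the bulk term is lost.
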